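\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Naive Analytics Equilibrium without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Berman and Heller show that competing firms misestimate the sensitivity of demand in equilibrium, and they rank the resulting profits against Nash profits. I determine how far these conclusions extend to asymmetric players. With strategic complements, a naive analytics equilibrium dominates every Nash equilibrium. With strategic substitutes, their ranking for symmetric equilibria can be reversed for all players at once. For price competition with linear or constant pass-through demand and an arbitrary matrix of price effects, I give necessary and sufficient conditions for uniqueness and, in that case, for existence and for underestimation of elasticities. I also prove that trial-and-error hiring of analysts converges, and that duopoly maximizes the bias. Under logit demand there is always exactly one equilibrium.\\
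\textbf{Keywords}: Biased estimation, pricing, potential games, principal minors, network games.\\
\textbf{JEL Classification}: C62, C73, D43, L13.
\end{abstract}

\section{Introduction}

A firm that misjudges how its demand responds to its own price sets the wrong price. Its rivals react, and the reaction may be worth more than the mistake costs. \citet{BH}, henceforth BH, build a solution concept on this observation, the naive analytics equilibrium (NAE).\footnote{Numbered assumptions and results of BH refer to the arXiv version. The abstract of the journal version \citep{BH25} states the same Pareto ranking; I have not compared the two texts.} Their main results (Propositions 2--4) sign the equilibrium biases and compare payoffs with those of unbiased play. With strategic complements, an NAE Pareto dominates \emph{some} Nash equilibrium. With strategic substitutes, a \emph{symmetric} NAE is dominated by any \emph{symmetric} Nash equilibrium.

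These results require all pairs of players to interact with the same sign, and they restrict second-round adjustments (BH's Assumption 6). They also take the NAE as given. BH solve for it in duopolies and in symmetric oligopolies, and they describe only informally how firms might reach it. This paper asks what holds when firms are many and different: whether an NAE exists, whether it is unique, whether it is reached, and whom it benefits.

\paragraph{Highlights of the Model}
The model is that of BH. Each player employs an analyst who misstates the effect of her action on her demand, and she acts as if the estimate were correct. In an NAE no player can raise her true payoff by changing her analyst, once all actions have readjusted. I allow any number of asymmetric players, and in several results I allow substitutes and complements in the same market.

\paragraph{Summary of Results}
Three results concern general payoff functions. BH's rule for the direction of the bias holds at every stable NAE of a network game, whatever the signs of the links and without their Assumption 6 (Proposition \ref{p:direction}). With strategic complements and bounded best replies, an NAE strictly dominates \emph{every} Nash equilibrium (Proposition \ref{p:complements}). With strategic substitutes, the natural conjecture that symmetry can be dropped is false: under all six assumptions of BH, the unique NAE can strictly Pareto dominate the unique Nash equilibrium. What survives in network games is that each winner has a losing neighbor, and there may be just one loser (Proposition \ref{p:substitutes}).

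The central result concerns price competition with demand $q_i=(a-Bx)_i^{\gamma_i}$, where $B$ is any matrix with positive diagonal. There is at most one NAE for all $(a,\gamma)$ if and only if the principal minors of $B$ are nonnegative. In that case the equilibrium biases maximize an explicit strictly concave function, which gives an exact criterion for existence (Proposition \ref{p:unique}). A firm never overestimates its elasticity if and only if $B$ satisfies a family of Hadamard--Fischer inequalities (Proposition \ref{p:fischer}). Trial-and-error hiring converges to the NAE, and it does so globally when the goods are substitutes (Proposition \ref{p:dynamics}). Under logit demand an NAE always exists and is unique (Proposition \ref{p:logit}).

Finally, for a given strength of interaction no market has a larger bias than a duopoly (Proposition \ref{p:size}), and exactly one weighting of consumer surplus against profit always falls (Proposition \ref{p:welfare}).

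\paragraph{Related Literature and Contribution}
The strategic value of a distorted objective goes back to work on delegation \citep{FJ} and on the evolution of preferences \citep{HSS}. \citet{LW} and \citet{BFW} derive biased demand estimates from the way firms experiment. They take the source of the bias as given, whereas here it is selected by profits.

With linear demand, a bias acts as a linear supply schedule. The equilibrium condition is then that of a linear supply function equilibrium \citep{KM}, which is closely related to consistent conjectures \citep{Bres}. The closest work in method is \citet{Biz}, who studies linear schedules in production networks with a quadratic-utility consumer. The idea of obtaining existence and uniqueness from a potential \citep{MS} in the logarithms of the slopes should be credited to that paper, and I claim no novelty for existence and uniqueness of the slopes when demand is linear, symmetric and positive definite. The additions here are nonsymmetric and singular matrices, curved demand, the converse statements, and the results on the sign and size of the bias. Other borrowed tools are credited where they are used.

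\paragraph{Structure}
Section \ref{s:example} gives an example, and Section \ref{s:model} recalls the model. Section \ref{s:general} contains the general results. Section \ref{s:apps} solves the pricing and advertising games, and Section \ref{s:market} turns to market structure and welfare. The longer proofs are in the appendix.

\section{Motivating Example}\label{s:example}

A large firm and a small firm sell complementary goods at zero cost. At prices $x_1,x_2$ their demands are
\[
q_1=19299-25x_1-7x_2,\qquad q_2=3045-7x_1-25x_2 .
\]
A firm that believes its demand to have slope $-d_i$ sets its price so that $q_i=d_ix_i$. If firm $j$ follows this rule, firm $i$ faces a residual demand with slope $-\bigl(25-49/(25+d_j)\bigr)$, and its most profitable belief is that slope. Hence $d_1=d_2=24$ is an NAE. Table \ref{t:example} compares it with the Nash equilibrium, in which $d_1=d_2=25$.

\begin{table}[h]
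\centering
\caption{Prices and profits in an asymmetric duopoly}\label{t:example}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $x_1$ & $x_2$ & $\pi_1$ & $\pi_2$\\ \hline
Nash equilibrium & 385 & 7 & 3,705,625 & 1,225\\ \hline
NAE & 393 & 6 & 3,706,776 & 864\\ \hline
\end{tabular}
\end{table}

Prices are strategic substitutes, and in a symmetric market the biases would raise both prices and lower both profits. Here the small firm's price falls, the large firm's profit rises, and so does total profit. The market belongs to BH's pricing model (take $b_i=18$, $c_i=-14$ and $w_i=1/2$ in their notation). Thus parts (2) and (3) of their Proposition 5 need a further hypothesis when $c_i<0$.

The example also shows the structure behind the positive results. By Cramer's rule, $\pi_i=d_ix_i^2$ equals
\[
\frac{d_1d_2}{\bigl[(25+d_1)(25+d_2)-49\bigr]^2}
\]
times a factor that does not depend on $d_i$. In choosing analysts, the two firms therefore maximize the same function.

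\section{Model and Solution Concept}\label{s:model}

\subsection{Underlying Game and Analysts}

Each player $i\in N=\{1,\dots,n\}$, $n\ge2$, chooses $x_i$ in an open interval $X_i$, and $X=\prod_iX_i$. Her payoff is $\pi_i(x)=R_i(x_i,q_i(x))$, where $q_i$ is her demand and both $R_i$ and $q_i$ are $C^2$.

Her analyst has a bias $\alpha_i$ in an open interval $A\subseteq(0,\infty)$ that contains $1$, and reports $f(\partial q_i/\partial x_i,\alpha_i)$ in place of $\partial q_i/\partial x_i$. The function $f$ is $C^1$, $f(t,\alpha_i)$ has the sign of $t$, $f(t,1)=t$, and $|f(t,\alpha_i)|$ is strictly increasing in $\alpha_i$ for $t\ne0$. All examples and applications use the multiplicative bias $f(t,\alpha_i)=\alpha_it$. The perceived marginal payoff is
\[
g_i(x;\alpha_i)=\frac{\partial R_i}{\partial x_i}+\frac{\partial R_i}{\partial q_i}\,f\!\left(\frac{\partial q_i}{\partial x_i},\alpha_i\right),
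\qquad\text{so that}\qquad g_i(x;1)=\frac{\partial\pi_i}{\partial x_i}.
\]

\subsection{Naive Analytics Equilibrium}

\begin{defn}[BH]
A profile $x$ is an \emph{$\alpha$-equilibrium} if $g_i(x;\alpha_i)=0$ and $\partial g_i(x;\alpha_i)/\partial x_i<0$ for all $i$. A pair $(\alpha^*,x^*)$ is an \emph{NAE} if $x^*$ is an $\alpha^*$-equilibrium and no player $i$ has a bias $\alpha_i'\in A$ and an $(\alpha_i',\alpha^*_{-i})$-equilibrium $x'$ with $\pi_i(x')>\pi_i(x^*)$.
\end{defn}

I write $x\gg y$ if $x_i>y_i$ for all $i$, and $\one_S$ for the indicator vector of $S\subseteq N$. For a matrix $B$, $B_S$ is the principal submatrix on $S$, with $\det B_\emptyset=1$ and $B_{-i}=B_{N\setminus\{i\}}$. Row $i$ and column $i$, without their diagonal entry, are $B_{i,-i}$ and $B_{-i,i}$.

\section{General Results}\label{s:general}

\subsection{Assumptions}

The first assumption is maintained throughout this section. It is an ordinal form of BH's Assumptions 2 and 3, together with the existence of perceived best replies.

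\begin{assumption}[Regular own effects]\label{a:own}
For each $i$, the product $\frac{\partial R_i}{\partial q_i}\frac{\partial q_i}{\partial x_i}$ has a constant sign $s_i\in\{-1,1\}$. For each $x_{-i}$ and $\alpha_i$, the function $g_i(\cdot,x_{-i};\alpha_i)$ has exactly one zero $BR_i^{\alpha_i}(x_{-i})$, and its derivative there is negative.
\end{assumption}

It follows that $BR_i^{\alpha_i}$ is $C^1$, that $s_ig_i$ and $s_iBR_i^{\alpha_i}$ are strictly increasing in $\alpha_i$, and that $BR_i=BR_i^1$ is the true best reply. In pricing games $s_i=-1$, and in advertising and team production $s_i=1$.

The second assumption is needed only for Proposition \ref{p:complements}.

\begin{assumption}[Bounded best replies]\label{a:bounded}
For each $\alpha$, every profile lies in a compact box in $X$ that $BR^\alpha=(BR_i^{\alpha_i})_{i\in N}$ maps into itself.
\end{assumption}

This is somewhat stronger than BH's Assumption 5, which asks for one such box and so says nothing about equilibria outside it.

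At an $\alpha$-equilibrium, let $M$ be the matrix with zero diagonal and $M_{ij}=\partial BR_i^{\alpha_i}/\partial x_j$. The equilibrium is \emph{stable} if all eigenvalues of $M$ have real part below $1$. This is linear stability of the adjustment process $\dot x=BR^\alpha(x)-x$.

\begin{defn}
The game is a \emph{network game} if each $q_i$ is a $C^2$ function of $x_i$ and of an index
\[
h_i=\sum_{j\ne i}\omega_{ij}\varphi_j(x_j),\qquad \omega_{ij}=\omega_{ji}\in\R,\quad \varphi_j'>0,
\]
each player $i$ has a \emph{neighbor} (some $j$ with $\omega_{ij}\neq0$), and the slopes $\mu_i=\partial BR_i^{\alpha_i}/\partial h_i$ are all positive or all negative.
\end{defn}

Only the links are symmetric, as in \citet{BKD}. Payoff functions may differ across players, and the links may have both signs.

\subsection{Direction of the Bias}

The first lemma is a local form of BH's Stackelberg condition (their Claim 2).

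\begin{lem}\label{l:foc}
Let $(\alpha^*,x^*)$ be an NAE at which $I-M_{-i}$ is invertible. Then $x_i^*-BR_i(x^*_{-i})$ and $s_i(\alpha_i^*-1)$ both have the sign of
\[
\sigma_i=(\nabla_{-i}\pi_i)^{\top}(I-M_{-i})^{-1}M_{-i,i}.
\]
\end{lem}

\begin{proof}
By the implicit function theorem, the rivals' first-order conditions hold along a $C^1$ curve $x(t)$ through $x^*$ with $x_i(t)=x_i^*+t$ and $\dot x_{-i}(0)=(I-M_{-i})^{-1}M_{-i,i}$. The function $g_i(x^*;\cdot)$ is strictly monotone and vanishes at $\alpha_i^*$. Hence for small $t$ there are biases $\alpha_i(t)\to\alpha_i^*$ with $g_i(x(t);\alpha_i(t))=0$. The second-order conditions persist by continuity, so $t=0$ is a local maximum of $\pi_i(x(t))$. Therefore
\[
\sigma_i=-\partial\pi_i/\partial x_i=g_i(x^*;\alpha_i^*)-g_i(x^*;1),
\]
and the claim follows from the monotonicity of $s_ig_i$ and $s_iBR_i^{\alpha_i}$ in $\alpha_i$.
\end{proof}

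\begin{prop}\label{p:direction}
At a stable NAE of a network game, for every player $i$,
\[
\sgn\bigl(x_i^*-BR_i(x_{-i}^*)\bigr)=s_i\sgn(\alpha_i^*-1)=\sgn\Bigl(\mu_i\frac{\partial\pi_i}{\partial h_i}\Bigr).
\]
\end{prop}

\begin{proof}
We have $M_{jk}=\mu_j\omega_{jk}\varphi_k'$ for $j\ne k$, and $\partial\pi_i/\partial x_j=\lambda_iM_{ij}$ for $j\ne i$, where $\lambda_i=\mu_i^{-1}\partial\pi_i/\partial h_i$. Let $\nu_j=\varphi_j'/|\mu_j|$ and $V=\diag(\nu)$. Then $J=V(I-M)$ is symmetric. The matrix $V^{-1/2}JV^{-1/2}$ is similar to $I-M$, so stability makes $J$ positive definite. Consequently $I-M_{-i}$ is invertible and
\[
\sigma_i=\frac{\lambda_i}{\nu_i}\,J_{-i,i}^{\top}J_{-i}^{-1}J_{-i,i}.
\]
Since $i$ has a neighbor, $J_{-i,i}\ne0$, and $\sigma_i$ has the sign of $\lambda_i$. Apply Lemma \ref{l:foc}.
\end{proof}

For any neighbor $j$, the right-hand side is the sign of $M_{ij}\,\partial\pi_i/\partial x_j$, so this is the rule in Table 2 of BH. They sign the reaction of each rival separately. Here individual rivals may move either way, but their total effect is a definite quadratic form. Neither set of hypotheses contains the other, and BH's Example 1 shows that the symmetry of the links cannot simply be dropped.

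The argument is local, and it covers Cournot competition with any number of firms whose perceived best replies have slopes in $(-1,0)$. Indeed, in that case $J=\diag(1/|\mu_i|-1)+\one\one^\top$ is positive definite. By contrast, in the linear Cournot game with unbiased firms the first-round and second-round responses to a unit deviation are $-1/2$ and $(n-4)/4$, so BH's Assumption 6 fails for $n\ge4$.

\subsection{Pareto Dominance}

\begin{prop}[Strategic complements]\label{p:complements}
Suppose that Assumption \ref{a:bounded} holds, that $\partial BR_i^{\alpha_i}/\partial x_j>0$ everywhere for $j\ne i$, and that the externalities $\partial\pi_i/\partial x_j$, $j\neq i$, are all positive or all negative. Let $(\alpha^*,x^*)$ be an NAE. Then
\[
\pi_i(x^*)>\pi_i(x^{NE})\quad\text{for every player $i$ and every Nash equilibrium $x^{NE}$.}
\]
More generally, if two or more players jointly switch to unbiased analysts, each of them is strictly worse off in every resulting equilibrium.
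\end{prop}

\begin{proof}[Sketch of proof; proof in Appendix \ref{x:complements}]
Each bias shifts its owner's best reply in the direction that helps the others. Start at any Nash equilibrium, and give the rivals of $i$ their NAE biases. Iterated best replies then lead to an equilibrium that $i$ prefers. She can obtain that equilibrium by a unilateral deviation from the NAE.
\end{proof}

In BH's team production game the invariant boxes can be taken arbitrarily large, so Assumption \ref{a:bounded} holds. Their Proposition 9 compares an overconfident team with the Nash equilibrium of lowest effort. Proposition \ref{p:complements} shows that the team also does better than in the best Nash equilibrium.

The mirror image of this result for strategic substitutes is false.

\begin{prop}[Strategic substitutes]\label{p:substitutes}
\leavevmode
\begin{enumerate}
\item Consider a network game with $\omega_{ij}\ge0$, $\mu_i<0$ and $\partial\pi_i/\partial h_i<0$, a stable NAE, and any Nash equilibrium. Every player with $\pi_i(x^*)\ge\pi_i(x^{NE})$ has a neighbor $j$ with $\pi_j(x^*)<\pi_j(x^{NE})$.
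\item For each $n\ge2$ there is such a game in which $n-1$ players are strictly better off at the NAE.
\item For each $n\ge3$ there is a game with strategic substitutes that satisfies Assumptions 1--6 of BH, in which all $n$ players are strictly better off at the NAE.
\end{enumerate}
In parts 2 and 3, the NAE and the Nash equilibrium are unique and stable.
\end{prop}

\begin{proof}[Proof of part 1; parts 2 and 3 are proved in Appendix \ref{x:substitutes}]
By Proposition \ref{p:direction}, $x_k^*>\hat x_k:=BR_k(x_{-k}^*)$ for all $k$. If $h_k^*\ge h_k^{NE}$, then
\[
\pi_k(x^*)<\pi_k(\hat x_k,x^*_{-k})\le\pi_k(\hat x_k,x^{NE}_{-k})\le\pi_k(x^{NE}).
\]
So a player $k$ who does not lose has $h_k^*<h_k^{NE}$, and hence $x_k^*>\hat x_k>x_k^{NE}$. If no neighbor of $i$ loses, this gives $h_i^*>h_i^{NE}$, and then $i$ loses.
\end{proof}

In the game of part 3, one strongly biased player causes all the others to cut back. They gain more from one another's restraint than they lose from her expansion.

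\section{Applications}\label{s:apps}

\subsection{Price Competition with an Arbitrary Demand Matrix}\label{s:price}

\paragraph{Underlying Game}
Firm $i$ chooses a markup $x_i>0$ over a constant marginal cost and earns $\pi_i=x_iq_i$, where
\[
q_i=\max(y_i,0)^{\gamma_i},\qquad y=a-Bx .
\]
Here $a\in\R^n$, $\gamma\gg0$, and $B=(b_{ij})$ is any real matrix with positive diagonal. Demand is linear when $\gamma_i=1$, and in general it has constant pass-through \citep{BP}. The set of biases is $A=(0,\infty)$. Only profiles with $y\gg0$ count as equilibria, since elsewhere demand is flat or not smooth.

Define
\[
d_i=\alpha_i\gamma_ib_{ii},\qquad z_i=1/d_i,\qquad u_i=\log z_i,\qquad \beta_i=1/(1+\gamma_i),
\]
and let $D=\diag(d)$ and $Z=\diag(z)$. Each of $d$, $z$ and $u$ is a relabeling of the bias profile. Since $g_i=y_i^{\gamma_i-1}(y_i-d_ix_i)$, the second-order condition holds at every zero of $g_i$. Thus $x$ is an $\alpha$-equilibrium if and only if
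\begin{equation}\label{e:eq}
(B+D)x=a\quad\text{and}\quad x\gg0 .
\end{equation}

\paragraph{Auxiliary Result: A Potential}
Write $z^S=\prod_{j\in S}z_j$, and let
\[
P(z)=\det(I+ZB)=\sum_{S\subseteq N}\det B_S\,z^S,\qquad L(u)=\log P(e^u),\qquad \Phi(u)=\beta\cdot u-L(u).
\]
For each $i$ we have $P=P_i^0+z_iP_i^1$, where
\[
P_i^0=\sum_{S\not\ni i}\det B_S\,z^S,\qquad P_i^1=\sum_{S\not\ni i}\det B_{S\cup\{i\}}\,z^S
\]
do not depend on $z_i$.

\begin{lem}\label{l:potential}
Let $x$ be an $\alpha$-equilibrium at which $P_i^0>0$ and $P_i^1>0$ for all $i$.
\begin{enumerate}
\item If firm $i$ changes its bias and an equilibrium results, then $\beta_i\log\pi_i$ and $\Phi$ change by the same amount.
\item The pair $(\alpha,x)$ is an NAE if and only if $\nabla\Phi(u)=0$, or equivalently
\begin{equation}\label{e:br}
\alpha_ib_{ii}=r_i:=\frac{P_i^1}{P_i^0}=b_{ii}-B_{i,-i}(B+D)_{-i}^{-1}B_{-i,i}\qquad\text{for all }i.
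\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
As $P_i^0\ne0$, the matrix $(B+D)_{-i}$ is invertible, and the two expressions for $r_i$ agree by Schur's determinant formula. Solving the rivals' equations in \eqref{e:eq} for $x_{-i}$ gives $y_i=\hat a_i-r_ix_i$, where $\hat a_i$ and $r_i>0$ do not depend on $\alpha_i$. Moreover $\hat a_i>0$, because $x_i,y_i>0$. Since $x_i=z_iy_i$, we get $y_i=\hat a_i/(1+r_iz_i)$ and $\pi_i=z_iy_i^{1+\gamma_i}$. Hence
\[
\beta_i\log\pi_i=\beta_iu_i-\log(1+r_ie^{u_i})+\log\hat a_i .
\]
Part 1 follows from $P=P_i^0(1+r_iz_i)$.

The displayed expression is strictly concave in $u_i$. By \eqref{e:eq}, every small change in $u_i$ results in an equilibrium. So no deviation is profitable exactly when $\partial\Phi/\partial u_i=0$. This equation reads $r_iz_i=1/\gamma_i$, which is \eqref{e:br}.
\end{proof}

\paragraph{Existence and Uniqueness}
Recall that $B$ is a \emph{$P_0$-matrix} if all its principal minors are nonnegative, and a \emph{$P$-matrix} if they are all positive. The law of demand, $\xi^\top B\xi\ge0$ for all $\xi$, implies the first property, and its strict form implies the second. Let
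\[
\mathcal Q(B)=\conv\{\one_S:\ \det B_S>0\}.
\]

\begin{prop}\label{p:unique}
\leavevmode
\begin{enumerate}
\item The game has at most one NAE for every $(a,\gamma)$ if and only if $B$ is a $P_0$-matrix.
\item Let $B$ be a $P_0$-matrix. Then $\Phi$ is strictly concave, and it has a maximizer $u^*$ if and only if $\beta$ is in the interior of $\mathcal Q(B)$. An NAE exists if and only if $u^*$ exists and $x^*=(B+D^*)^{-1}a\gg0$. Its prices are then $x^*$, and its biases are $\alpha_i^*=e^{-u_i^*}/(\gamma_ib_{ii})$, which do not depend on $a$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof; the ``only if'' direction of part 1 is in Appendix \ref{x:converse}]
Let $B$ be a $P_0$-matrix. Then $P_i^0\ge1$ and $P_i^1\ge b_{ii}$ everywhere. By Lemma \ref{l:potential}, the NAEs are the critical points of $\Phi$ at which \eqref{e:eq} has a solution.

The rest is the standard argument for exponential families \citep{BN}. Draw a random set $S$ with probabilities $\det B_S\,z^S/P(z)$. The gradient and Hessian of $L$ are the mean and covariance matrix of $\one_S$. The empty set and all singletons have positive probability, so the covariance matrix is positive definite. Thus $\Phi$ is strictly concave and has at most one critical point.

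At a critical point, $\beta=\nabla L$ is a convex combination, with positive weights, of all the points that generate the full-dimensional polytope $\mathcal Q(B)$. It is therefore interior. Conversely, suppose that $\mathcal Q(B)$ contains the closed ball of radius $\varepsilon$ around $\beta$. Then for some constant $c$,
\[
L(u)\ge\max_{S:\det B_S>0}\one_S\cdot u-c\ge\beta\cdot u+\varepsilon\|u\|-c .
\]
So $\Phi$ has compact upper level sets and attains its maximum.
\end{proof}

\begin{cor}\label{c:cases}
Let $B$ be a $P_0$-matrix.
\begin{enumerate}
\item If $B$ is a $P$-matrix, then $u^*$ exists for every $\gamma$.
\item If $B$ is symmetric, then $u^*$ exists if and only if $\rank B_S>\sum_{i\in S}\beta_i$ for all $S\ne\emptyset$. For linear demand this reads $\rank B_S>|S|/2$.
\item If the goods are substitutes ($b_{ij}\le0$ for $i\ne j$) and $a\gg0$, then \eqref{e:eq} has a solution for every $\alpha$.
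\item BH's asymmetric $n$-firm oligopoly has exactly one NAE if the goods are substitutes, and at most one if they are complements.
\end{enumerate}
\end{cor}

\begin{proof}
In part 1, $\mathcal Q(B)=[0,1]^n$. In part 2, $B$ is a Gram matrix, and $\det B_S>0$ exactly when the vectors indexed by $S$ are independent. By \citet{Edm}, the convex hull of the independent sets of a matroid is $\{\xi\ge0:\one_S\cdot\xi\le\rank(S)\text{ for all }S\}$. In part 3, $B+D$ is a $P$-matrix with nonpositive off-diagonal entries, and such a matrix has a nonnegative inverse \citep[Chapter 6]{BPl}.

In BH's oligopoly, $a\gg0$ and $B=\diag(b)-cw^\top$, where the $c_i$ share a sign, $|c_i|<b_i$, and the $w_i>0$ sum to one. Multiplying each row $i$ by $w_i/|c_i|$ gives $\diag(w_ib_i/|c_i|)\mp ww^\top$. This matrix is positive definite, because $(w\cdot\xi)^2\le\sum_iw_i\xi_i^2$. So $B$ is a $P$-matrix, and part 4 follows.
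\end{proof}

\begin{example}
Existence and uniqueness can each fail with linear demand and strategic complements. The Hotelling duopoly $q_i=1-x_i+x_j$ has $\rank B=1$, and so has no NAE. This parallels the failure of linear equilibrium with two traders in \citet{Kyle}. The triopoly $q_i=1-23x_i+12\sum_{j\ne i}x_j$ has $\det B<0$. For equal biases \eqref{e:br} reads $d=23-288/(11+d)$, and the roots $d=5$ and $d=7$ give two NAEs, with prices $1/4$ and $1/6$.
\end{example}

\paragraph{Direction of the Bias}
In this game, BH's sign restrictions and their Assumption 6 can be replaced by an exact condition.

\begin{prop}\label{p:fischer}
Let $B$ be a $P_0$-matrix, and fix a firm $i$. Then $\alpha_i^*\le1$ in every NAE, for all $(a,\gamma)$, if and only if
\begin{equation}\label{e:fischer}
\det B_{S\cup\{i\}}\le b_{ii}\det B_S\qquad\text{for all }S\subseteq N\setminus\{i\}.
\end{equation}
If in addition one of these inequalities is strict, then $\alpha_i^*<1$. Condition \eqref{e:fischer} holds if the goods are substitutes, and it holds for any pattern of substitutes and complements if $B$ is symmetric up to a positive scaling of its rows.
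\end{prop}

\begin{proof}
By \eqref{e:br},
\[
b_{ii}P_i^0\,(1-\alpha_i^*)=\sum_{S\not\ni i}\bigl(b_{ii}\det B_S-\det B_{S\cup\{i\}}\bigr)z^S ,
\]
which proves sufficiency and the strict version. Suppose that the coefficient of some $S$ is negative. Then the sum is negative at $z=t\one_S$ for large $t$, and hence at some $z\gg0$. At that $z$, choose $\gamma$ so that $\beta=\nabla L(u)\in(0,1)^n$, and let $a=(B+D)\one$. Lemma \ref{l:potential} gives an NAE with $\alpha_i^*>1$.

For the last statement, note that \eqref{e:fischer} is invariant to positive row scaling and is preserved under limits. After scaling and adding $\varepsilon I$, we may therefore assume that $B_S^{-1}$ is entrywise nonnegative (substitutes) or positive definite (symmetry). In either case $B_{i,S}B_S^{-1}B_{S,i}\ge0$, and Schur's formula gives \eqref{e:fischer}.
\end{proof}

The inequality for $S=\{j\}$ is strict whenever $b_{ij}b_{ji}>0$. So if demand comes from a representative consumer with strictly concave quadratic utility, every firm that interacts with some other firm underestimates its elasticity.

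\paragraph{Convergence}
BH motivate the NAE by a process of hiring and firing, which I formalize as follows. At each date a firm is drawn uniformly at random, and it draws a candidate bias from a fixed distribution with full support on $(0,\infty)$. All draws are independent. The firm keeps the candidate if an equilibrium results in which its profit is strictly higher. Otherwise it returns to its previous analyst.

\begin{prop}\label{p:dynamics}
Let $B$ be a $P_0$-matrix, and suppose that the NAE exists. The process converges to it almost surely from every initial profile $u^0$ such that \eqref{e:eq} is solvable throughout $\{\Phi\ge\Phi(u^0)\}$. This includes all $u^0$ near $u^*$, and all $u^0$ if the goods are substitutes and $a\gg0$.
\end{prop}

\begin{proof}
By Lemma \ref{l:potential}, a candidate is kept exactly when it raises $\Phi$. For $\varepsilon>0$, the set $K_\varepsilon=\{\Phi(u^0)\le\Phi\le\Phi(u^*)-\varepsilon\}$ is compact and contains no critical point. Each of its points thus has a neighborhood on which some firm raises $\Phi$ by at least a fixed positive amount with any candidate from a fixed open interval. A finite subcover gives $\eta,p>0$ such that, from every point of $K_\varepsilon$, $\Phi$ rises by at least $\eta$ with probability at least $p$.

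Since $\Phi$ never falls and is bounded above, the process leaves $K_\varepsilon$ for good almost surely. Hence $\Phi\to\Phi(u^*)$, and $u\to u^*$ by compactness and uniqueness of the maximizer. The last sentence of the proposition holds because the upper level sets shrink to $u^*$, and by Corollary \ref{c:cases}(3).
\end{proof}

\subsection{Price Competition with Logit Demand}

\paragraph{Underlying Game}
Let $\pi_i=x_iq_i$ with $x_i>0$ and $A=(0,\infty)$, and let
\[
q_i=\frac{e^{v_i-x_i}}{1+\sum_je^{v_j-x_j}} .
\]
The parameters $v_i\in\R$ are qualities net of cost, and the price coefficient is normalized to one.

\begin{prop}\label{p:logit}
For every $n$ and every $v$, the logit game has exactly one NAE. In it every firm has $\alpha_i^*<1$ and earns strictly more than in any Nash equilibrium.
\end{prop}

\begin{proof}[Sketch of proof; proof in Appendix \ref{x:logit}]
A firm's profit is single-peaked along the curve of equilibria that it can induce, so first-order conditions characterize the NAE. These conditions reduce to one equation in one aggregate, and a single-crossing argument shows that the equation is strictly monotone.
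\end{proof}

\subsection{Advertising Competition}

The $n$-firm version of BH's advertising game has budgets $x_i>0$ and
\[
\pi_i=p_iq_i-x_i,\qquad q_i=a_i+\sqrt{x_i}\Bigl(b_i+\sum_{j\ne i}c_{ij}\sqrt{x_j}\Bigr),\qquad p_i,b_i>0 .
\]
Put $\xi_i=\sqrt{x_i}$ and $y_i=p_ib_i-(B\xi)_i$, where $B$ has unit diagonal and off-diagonal entries $-p_ic_{ij}$. Then $\pi_i=p_ia_i+\xi_iy_i$. The biased first-order condition is $y_i=(2/\alpha_i-1)\xi_i$, and it implies the second-order condition.

Take $A=(0,2)$, the biases under which advertising pays for itself. The game is then the linear pricing game with biases $\tilde\alpha_i=2/\alpha_i-1$, and Propositions \ref{p:unique}--\ref{p:dynamics} apply with $\gamma=\one$. For example, if all $c_{ij}>0$ and $B$ is a $P$-matrix, there is exactly one NAE, it is reached from any initial profile, and every firm overestimates the effect of its advertising.

\section{Implications for Market Structure and Welfare}\label{s:market}

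I return to the game of Section \ref{s:price}. BH find that among symmetric oligopolies the bias is largest in a duopoly. The next result extends this comparison to arbitrary markets.

Let $C_{ii}=0$ and $C_{ij}=-b_{ij}/b_{ii}$. Say that the market has \emph{interaction at most $\rho$} if $TC$ has spectral radius at most $\rho$ for every complex diagonal matrix $T$ with entries of modulus at most one. (The least such $\rho$ is the structured singular value of \citealp{Doyle}.) It suffices that $\sum_j|C_{ij}|\le\rho$ for all $i$, or that $B$ is symmetric and $C$ has spectral radius at most $\rho$.

\begin{prop}\label{p:size}
Suppose that interaction is at most $\rho\in(0,1)$. Let $\underline\gamma=\min_j\gamma_j$, and let $\alpha_\rho$ be the positive root of $(1-\alpha)(1+\underline\gamma\alpha)=\rho^2$. In any NAE, $|1-\alpha_i^*|\le1-\alpha_\rho$ for all $i$. For linear demand,
\[
|1-\alpha_i^*|\le1-\sqrt{1-\rho^2}.
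\]
Equality holds in the symmetric duopoly with $C_{12}=C_{21}=\pm\rho$.
\end{prop}

\begin{proof}
Let $T=\diag(t)$ with $t\in\mathbb C^n$ and $\|t\|_\infty<1/\rho$. Then $I-TC$ is invertible, and taking $t_i=0$ shows that $I-T_{-i}C_{-i}$ is too. Schur's formula gives
\[
0\ne\frac{\det(I-TC)}{\det(I-T_{-i}C_{-i})}=1-t_iF(t_{-i}),\qquad F(t_{-i})=C_{i,-i}(I-T_{-i}C_{-i})^{-1}T_{-i}C_{-i,i}.
\]
Since $t_i$ ranges over a disc of radius $1/\rho$, we have $|F|\le\rho$. The function $F$ is holomorphic and $F(0)=0$. The Schwarz lemma, applied on complex lines through the origin, gives $|F(t_{-i})|\le\rho^2\|t_{-i}\|_\infty$.

Equation \eqref{e:br} says that $1-\alpha_i^*=F(t_{-i})$ at $t_j=1/(1+\gamma_j\alpha_j^*)$. With $\underline\alpha=\min_j\alpha_j^*$ it follows that
\[
|1-\alpha_i^*|\le\rho^2/(1+\underline\gamma\,\underline\alpha)\qquad\text{for all }i.
\]
For the firm that attains the minimum, this gives $(1-\underline\alpha)(1+\underline\gamma\,\underline\alpha)\le\rho^2$, and so $\underline\alpha\ge\alpha_\rho$. Substituting back proves the bound. In the symmetric duopoly $F(t_j)=\rho^2t_j$, so $\alpha_1=\alpha_2=\alpha_\rho$ solves \eqref{e:br}.
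\end{proof}

Section \ref{s:example} showed that the biases can move prices and profits in unexpected directions. One welfare comparison nevertheless holds for every pattern of substitutes and complements. Let demand be linear, with $B$ symmetric, positive definite and not diagonal. Consumer surplus is $CS=\frac12q^\top B^{-1}q$, and total profit is $\Pi=x\cdot q$. Suppose that the NAE and the interior Nash equilibrium both exist.

\begin{prop}\label{p:welfare}
In every such market,
\[
(2CS+\Pi)^*-(2CS+\Pi)^{NE}=-\sum_i(1-\alpha_i^*)\,b_{ii}\,x_i^*x_i^{NE}<0 .
\]
For each $\lambda\ne2$, there are such markets in which $\lambda CS+\Pi$ is higher at the NAE, and others in which it is lower.
\end{prop}

The proof is in Appendix \ref{x:welfare}. The same two-to-one weighting appears in the analysis of taxes and subsidies by \citet{GGGTT}. Taking $\lambda=1$ shows that naive analytics can raise total surplus.

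\section{Conclusion}

BH's prediction about the direction of the bias extends to asymmetric markets that mix substitutes and complements. Their Pareto ranking extends to all Nash equilibria under strategic complements, while under strategic substitutes it depends on symmetry. With linear, constant pass-through and logit demand, the NAE can be computed for any number of asymmetric firms by solving a concave program or a monotone equation. Counterfactual exercises with single-product firms are therefore no longer confined to duopolies and symmetric markets.

Several questions remain open. I have not proved existence or uniqueness for other demand systems, such as random-coefficients logit, or for firms that set several prices. Convergence is proved only for the games that have a potential, and with complementary goods only from initial profiles at which exit is not at stake.

\appendix
\section{Technical Proofs}

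\subsection{Proof of Proposition \ref{p:complements} (Strategic Complements)}\label{x:complements}

Replacing $x$ by $-x$ if necessary, assume that the externalities are positive. I use the usual monotone iteration \citep{MR}. If $y\le BR^\alpha(y)$, the iterates of $BR^\alpha$ from $y$ increase. By Assumption \ref{a:bounded} they converge to the least $\alpha$-equilibrium $\bar y\ge y$. If also $y\ne BR^\alpha(y)$, then $\bar y_k>y_k$ for some $k$, and strict complementarity gives $\bar y\gg y$.

\emph{Step 1: a payoff comparison.} Let $\alpha=(1,\alpha^*_{-i})$, and suppose that $y\le BR^\alpha(y)$ and $y\ne BR^\alpha(y)$. Then
\begin{equation}\label{e:chain}
\pi_i(x^*)\ge\pi_i(\bar y)\ge\pi_i(y_i,\bar y_{-i})>\pi_i(y).
\end{equation}
The three inequalities use the definition of an NAE, the optimality of $\bar y_i$ against $\bar y_{-i}$, and positive externalities.

\emph{Step 2: $s_i(\alpha_i^*-1)>0$ for every $i$.} If $s_i(\alpha_i^*-1)<0$, then $BR_i^{\alpha_i^*}<BR_i$. So \eqref{e:chain} applies to $y=x^*$, which is absurd.

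Suppose next that $\alpha_i^*=1$. Any $\alpha^*$-equilibrium $x'\ge x^*$ other than $x^*$ would satisfy $x'\gg x^*$, and hence $\pi_i(x')\ge\pi_i(x_i^*,x'_{-i})>\pi_i(x^*)$. So there is no such equilibrium. Let $\alpha_i^k\to1$ monotonically, with $s_i(\alpha_i^k-1)>0$, and let $x^k\gg x^*$ be the least $(\alpha_i^k,\alpha^*_{-i})$-equilibrium above $x^*$. The sequence $x^k$ decreases, and its limit is an $\alpha^*$-equilibrium. Hence $\delta^k=x^k-x^*\to0$.

For $j\ne i$ and large $k$, monotonicity of $j$'s best reply gives $\delta_j^k\ge\frac12M_{ji}\delta_i^k$. Thus $\|\delta^k\|=O(\sum_{j\ne i}\delta^k_j)$. Since $\partial\pi_i/\partial x_i=0$ at $x^*$,
\[
\pi_i(x^k)-\pi_i(x^*)=\sum_{j\ne i}\frac{\partial\pi_i}{\partial x_j}(x^*)\,\delta_j^k+o(\|\delta^k\|)>0
\]
for large $k$. This contradicts the definition of an NAE.

\emph{Step 3.} Let $|S|\ge2$, and let $y$ be an equilibrium in which the members of $S$ are unbiased and the others keep their NAE biases. Fix $i\in S$. By Step 2, $y\le BR^{(1,\alpha^*_{-i})}(y)$, with strict inequality on $S\setminus\{i\}$. So \eqref{e:chain} gives $\pi_i(x^*)>\pi_i(y)$. Nash equilibria are the case $S=N$.\qed

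\subsection{Proof of Proposition \ref{p:substitutes}, Parts 2 and 3 (Strategic Substitutes)}\label{x:substitutes}

Fix $n$, and let $m>0$ be small; all $O(\cdot)$ terms refer to $m\to0$. Let $\Omega=(\omega_{ij})$ be the adjacency matrix of a graph. Choose numbers $e_{ij}\ge2nm^2$ on its edges, and set $e_{ij}=0$ elsewhere. Let $X_i=(-2nm,2)$, $A=(3/(3+m),2)$, and
\[
\pi_i(x)=-\tfrac12x_i^2-\sum_{j\ne i}(m\omega_{ij}x_i+e_{ij})x_j,\qquad q_i=\pi_i+3x_i,\qquad R_i=q_i-3x_i .
\]
(Adding a constant makes $q_i$ positive and changes nothing else.) Then $\partial q_i/\partial x_i=3-x_i-m(\Omega x)_i>0$ and $g_i=\alpha_i\,\partial q_i/\partial x_i-3$. Hence
\[
BR_i^{\alpha_i}=\tau_i-m(\Omega x)_i,\qquad\tau_i=3(1-1/\alpha_i),
\]
where $\tau_i$ ranges over $(-m,3/2)$.

All perceived best replies lie in $[-(2n-1)m,7/4]$, and $BR^\alpha$ is a contraction. So Assumptions \ref{a:own} and \ref{a:bounded} hold, and each $\alpha$ has a unique equilibrium $x=(I+m\Omega)^{-1}\tau$, which is stable. The Nash equilibrium is $x=0$, with zero payoffs.

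For the complete graph, BH's six assumptions hold as follows.
\begin{enumerate}
\item The externalities $-(mx_i+e_{ij})$ are negative.
\item The direct effect $\partial R_i/\partial x_i=-3$ is negative, and the indirect effect $\partial q_i/\partial x_i$ is positive.
\item Perceived payoffs are concave: $\partial g_i/\partial x_i=-\alpha_i<0$.
\item Actions are strategic substitutes: $\partial g_i/\partial x_j=-\alpha_im<0$.
\item Perceived best replies are bounded, as shown above.
\item The first-round and second-round responses to a deviation $\delta$ are $-m\delta$ and $-m(1-(n-2)m)\delta$, which have the same sign.
\end{enumerate}

Return to a general graph. As player $i$ varies her bias, the equilibrium moves along a line with slopes $v^i_j=dx_j/dx_i=-m\omega_{ij}+O(m^2)$, which do not depend on the biases. Along this line $\pi_i$ is quadratic in $x_i$, with second derivative $-1+O(m^2)<0$. Hence a profile $\tau\in(-m,3/2)^n$ gives an NAE if and only if, for all $i$,
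\[
\tau_i=x_i+m(\Omega x)_i=-\sum_{j\ne i}(m\omega_{ij}x_i+e_{ij})v_j^i .
\]
Let $\eta_i=-\sum_{j\ne i}e_{ij}v_j^i$. The condition is a linear system $(I+m\Omega+O(m^2))x=\eta$, so it has a unique solution. If $\eta$ is bounded, then
\[
x=\eta-m\Omega\eta+O(m^2),\qquad\tau=\eta+O(m^2).
\]

\emph{Part 2.} Take the star with center $1$, and let $e_{1j}=2nm^2$ and $e_{j1}=1/m$ for $j\ne1$. This is a network game as in part 1, with $h_i=(\Omega x)_i$. Here $\eta_1=O(m^3)$ and $\eta_j=1+O(m)$, so $\tau$ is feasible. We get $x_j^*=1+O(m)$ and $x_1^*=-(n-1)m+O(m^2)$. Thus $\pi_j(x^*)=-\frac12+(n-1)+O(m)>0$ for every $j\ne1$.

\emph{Part 3.} Take the complete graph, and for distinct $j,k\ne1$ let
\[
e_{1j}=\frac1{(n-1)m},\qquad e_{j1}=2nm^2,\qquad e_{jk}=\frac1{4(n-2)} .
\]
Here $\eta_1=1+O(m)$ and $\eta_j=m/4+O(m^2)$, so $\tau$ is feasible. We get $x_1^*=1+O(m)$ and $x_j^*=-3m/4+O(m^2)$. Thus
\[
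\pi_1(x^*)=-\tfrac12+\tfrac34+O(m)>0,\qquad\pi_j(x^*)=\tfrac3{16}m+O(m^2)>0 ,
\]
and every player strictly prefers the NAE.\qed

\subsection{Proof of Proposition \ref{p:unique} (Necessity of Nonnegative Minors)}\label{x:converse}

I use the following theorem of \citet{Ball}. A $C^1$ function on an open convex subset of $\R^n$ is strictly convex if its gradient is locally one-to-one and it has a locally supporting hyperplane at some point.

Suppose that $\det B_S<0$ for some $S$. For $i\in S$, the polynomial $t\mapsto P_i^1(t\one_{S\setminus\{i\}})$ equals $b_{ii}>0$ at zero and has a negative leading coefficient. So there is a least $\bar t>0$ such that $P_i^1(\bar t\,\one_T)=0$ for some $i$ and some $T\not\ni i$. Fix such a pair with $T$ minimal, and note that $T\ne\emptyset$.

A function that is affine in each variable attains its minimum over a cube at a vertex. Hence $P_k^1=\partial P/\partial z_k>0$ on $[0,\bar t)^n$ for all $k$. It follows that $P\ge1$ and $P_k^0\ge1$ on $[0,\bar t]^n$. Therefore Lemma \ref{l:potential} applies on $U=(-\infty,\log\bar t)^n$, and $\nabla L(U)\subseteq(0,1)^n$.

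The Hessian of $L$ has entries
\[
H_{kl}=z_l\frac{\partial}{\partial z_l}\Bigl(\frac{z_kP_k^1}{P}\Bigr),
\]
which extend continuously to $[0,\bar t]^n$. At $z=t\one$ it equals $t\diag(b_{kk})+O(t^2)$, which is positive definite for small $t$. So $L$ has a locally supporting hyperplane.

Now consider $z=\bar t\,\one_{T\cup\{i\}}$, where $P_i^1=0$, and take $j\in T$. By minimality of $T$, $P_i^1$ becomes positive when $z_j$ is set to zero, so $\partial P_i^1/\partial z_j<0$. Thus $H_{ii}=0$ and $H_{ij}<0$, and $H$ is not positive semidefinite. By continuity the same holds at nearby points of $(0,\bar t)^n$, so $L$ is not convex on $U$.

By Ball's theorem there is a point $u^0\in U$ such that $\nabla L$ is one-to-one on no neighborhood of $u^0$. Let $a=(B+D^0)\one$, where $D^0=\diag(e^{-u^0})$. Then \eqref{e:eq} is solvable for all $u$ in some neighborhood of $u^0$ in $U$. Choose $u\ne u'$ in that neighborhood with $\nabla L(u)=\nabla L(u')$, and choose $\gamma$ so that $\beta$ is this common gradient. By Lemma \ref{l:potential}, both $u$ and $u'$ give NAEs.\qed

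\subsection{Proof of Proposition \ref{p:logit} (Logit Demand)}\label{x:logit}

As in the aggregative approach to logit pricing \citep{NS}, I parametrize profiles by the outside share $q_0=1-\sum_jq_j=e^{-t}$. Then $x_j=v_j-t-\log q_j$. We have $g_j=q_j[1-\alpha_jx_j(1-q_j)]$, and $x_j(1-q_j)$ has a positive derivative in $x_j$. So $x$ is an $\alpha$-equilibrium exactly when $\alpha_jx_j(1-q_j)=1$ for all $j$.

\emph{Step 1: first-order conditions suffice.} Fix $i$ and $\alpha_{-i}$. The condition of a rival $j$ reads
\[
t=v_j-\log q_j-\frac1{\alpha_j(1-q_j)} .
\]
It defines a smooth function $q_j(t)\in(0,1)$ on $\R$, with $q_j'=-\kappa_j$, where
\[
\frac1{\kappa_j}=\frac1{q_j}+\frac1{\alpha_j(1-q_j)^2}=\frac1{q_j}+\frac{x_j}{1-q_j}.
\]
Differentiating once more,
\[
\kappa_j'=\kappa_j^3\Bigl(\frac2{\alpha_j(1-q_j)^3}-\frac1{q_j^2}\Bigr)\le\frac{2\kappa_j^2}{1-q_j}.
\]
Firm $i$'s share $Q(t)=1-e^{-t}-\sum_{j\ne i}q_j(t)$ satisfies $Q'=e^{-t}+\sum_{j\ne i}\kappa_j>0$, and its markup is $x_i(t)=v_i-t-\log Q$. The equilibria that it can induce correspond to the open interval of $t$ on which $Q>0$ and $x_i>0$. On this interval,
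\[
\frac{d}{dt}(x_iQ)=Q'\Bigl(x_i-1-\frac Q{Q'}\Bigr),\qquad
\frac{d}{dt}\Bigl(x_i-1-\frac Q{Q'}\Bigr)=-2-\frac{Q'}Q+\frac{QQ''}{(Q')^2}.
\]
Since $Q<1-q_j$ for each $j\ne i$, we have $QQ''\le2\sum_{j\ne i}\kappa_j^2<2(Q')^2$. So $x_i-1-Q/Q'$ is strictly decreasing, and firm $i$'s bias is optimal exactly when this expression vanishes.

Let $w_i=x_i-1$ and $K=q_0+\sum_{j\in N}\kappa_j$. The NAE conditions are $w_i>0$ and $K=\kappa_i+q_i/w_i$ for all $i$. Substituting $\kappa_i=q_i(1-q_i)/(1+q_iw_i)$ turns the latter into \eqref{L1} below, which in turn gives $\kappa_i/K=(1-q_i)\theta_i$ with $\theta_i=w_i/(1+w_i)$. Thus the NAEs correspond one-to-one to the positive solutions $(K,q_0,q,w)$ of
\begin{align}
1/q_i+w_i&=(1+1/w_i)/K &&(i\in N),\label{L1}\\
1+w_i+\log q_i&=v_i+\log q_0 &&(i\in N),\label{L2}\\
q_0+\textstyle\sum_iq_i&=1,\label{L3}\\
\Psi:=q_0/K+\textstyle\sum_i(1-q_i)\theta_i&=1.\label{L4}
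\end{align}

\emph{Step 2: reduction to one equation.} Equation \eqref{L1} determines $w_i>0$ as a smooth function of $(q_i,K)$, with a positive derivative in $q_i$ and a negative derivative in $K$. Then \eqref{L2} determines $q_i$ as a smooth function of $(q_0,K)$. Both its partial derivatives are positive, and $q_i\to0$ as $q_0\to0$. Finally, \eqref{L3} determines $q_0$ as a smooth function of $K\in(0,\infty)$, with $\dot q_0<0$. Dots denote total derivatives in $K$.

It remains to solve $\Psi(K)=1$. As $K\to0$, $q_0$ increases, so $\Psi\to\infty$. Equation \eqref{L1} implies
\begin{equation}\label{L5}
Kw_i^2<w_i+1 .
\end{equation}
So as $K\to\infty$ we have $w_i\to0$ and $\Psi\to0$. Hence a solution exists.

\emph{Step 3: $\Psi$ is strictly decreasing.} Let $\varepsilon=-\dot q_0/q_0>0$ and $k_i=1+1/(Kw_i^2)$. Differentiating \eqref{L2} and \eqref{L1} gives
\[
\dot w_i+\frac{\dot q_i}{q_i}=-\varepsilon,\qquad
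\frac{\dot q_i}{q_i^2}=k_i\bigl(\dot w_i+\psi(w_i)\bigr),\qquad
\psi(w)=\frac{w^2+w}{K(Kw^2+1)} .
\]
If $\dot w_i\ge0$, the second equation gives $\dot q_i>0$, which contradicts the first. So $\dot w_i<0$ and $\dot\theta_i<0$. Eliminating $\dot w_i$,
\[
\dot q_i\Bigl(\frac1{q_i^2}+\frac{k_i}{q_i}\Bigr)=k_i\bigl(\psi(w_i)-\varepsilon\bigr).
\]
The derivative $\psi'(w)$ has the sign of $2w+1-Kw^2$. It is positive on the interval $\{w>0:Kw^2<w+1\}$, which contains every $w_i$ by \eqref{L5}. Therefore $\dot q_i>0$ and $\theta_j\ge\theta_i$ imply $\dot q_j>0$.

Since $\sum_i\dot q_i=-\dot q_0>0$, some $\dot q_i$ is positive. Let $\bar\theta$ be the least $\theta_i$ among the firms with $\dot q_i>0$. Then $(\theta_i-\bar\theta)\dot q_i\ge0$ for all $i$, so $\sum_i\theta_i\dot q_i\ge\bar\theta\sum_i\dot q_i>0$. It follows that
\[
\dot\Psi=\frac{d}{dK}\Bigl(\frac{q_0}K\Bigr)+\sum_i(1-q_i)\dot\theta_i-\sum_i\theta_i\dot q_i<0 ,
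\]
and the NAE is unique.

\emph{Step 4: biases and profits.} As $\kappa_j<q_j$, we have $K-\kappa_i<1-q_i$. Hence $x_i^*=1+q_i/(K-\kappa_i)>1/(1-q_i)$, that is, $\alpha_i^*<1$. Perceived best replies lie in $[1/\alpha_i,(1+e^{v_i})/\alpha_i]$ and have positive derivatives in the rivals' prices, and the externalities are positive. So Assumptions \ref{a:own} and \ref{a:bounded} hold, and Proposition \ref{p:complements} gives the comparison of profits.\qed

\subsection{Proof of Proposition \ref{p:welfare} (Welfare)}\label{x:welfare}

Since $B^{-1}q+x=B^{-1}a$, we have $2CS+\Pi=q^\top B^{-1}a=a^\top B^{-1}a-a\cdot x$. Let $\bar D=\diag(b_{ii})$ and $\Delta=x^*-x^{NE}$. By \eqref{e:eq}, $a=(B+\bar D)x^{NE}$ and $(B+\bar D)\Delta=(\bar D-D^*)x^*$. So $a\cdot\Delta=x^{NE}\cdot(\bar D-D^*)x^*$, which is the stated identity. Its sign follows from Proposition \ref{p:fischer}.

For the second claim, take a star with center $1$ and $k$ leaves. Let $b_{ii}=1$ and $b_{1j}=b_{j1}=\epsilon/(2\sqrt k)$ for each leaf $j$, where $\epsilon=\pm1$, and let all other entries be zero. The eigenvalues of $B$ lie in $[1/2,3/2]$, so $u^*$ exists. Let $\ell=\one-\alpha^*\ge0$. By \eqref{e:br},
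\[
\ell_1=\sum_{j\ne1}\frac1{4k(1+\alpha_j^*)}\in\Bigl[\frac18,\frac14\Bigr],\qquad\ell_j\le\frac1{2k}\quad(j\ne1).
\]
Choose $a=(B+D^*)\one$, so that $x^*=\one$ and $q^*=\one-\ell$. Then $\Delta=(B+I)^{-1}\ell$ has Euclidean norm below $1$, so the Nash equilibrium is interior. The change in $2CS+\Pi$ is $-\ell\cdot x^{NE}$, which stays bounded as $k\to\infty$.

Let $\Sigma=\sum_{j\ne1}\Delta_j$. The equations $(B+I)\Delta=\ell$ give
\[
2\Delta_1+\frac{\epsilon\Sigma}{2\sqrt k}=\ell_1,\qquad2\Sigma+\frac{\epsilon\sqrt k}2\Delta_1=\sum_{j\ne1}\ell_j ,
\]
so $\Sigma=-\frac2{15}\epsilon\ell_1\sqrt k+O(1)$. Since $q^{NE}=q^*+B\Delta$,
\[
CS^*-CS^{NE}=-(\one-\ell)\cdot\Delta-\tfrac12\Delta^\top B\Delta=\tfrac2{15}\epsilon\ell_1\sqrt k+O(1).
\]
Finally, $\lambda CS+\Pi=(2CS+\Pi)+(\lambda-2)CS$. For large $k$, its change therefore has the sign of $(\lambda-2)\epsilon$, and both signs occur.\qed

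\end{document}
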